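\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{lm}{Lemma}[section]
\newtheorem{theorem}[lm]{Theorem}
\newtheorem{defn}[lm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[lm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\T}{\mathfrak{t}}
\newcommand{\Gr}{\operatorname{Gr}}

\title{Cut points and the cluster algebras of the $\infty$-gon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grabowski and Gratz classified the exchange quivers of triangulations of the $\infty$-gon and showed that each triangulation determines a cluster algebra of infinite rank inside the coordinate ring of a doubly-infinite Grassmannian. We give a short, self-contained proof of both results.

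The proof rests on the integers that lie beneath no arc. There are at most two of these, and each piece into which they cut the line is exhausted by a single chain of nested intervals. The type of the triangulation, the shape of its quiver and its set of cluster variables can all be read off from this.
\end{abstract}

\section{Introduction}

The cluster algebras of Fomin and Zelevinsky (\cite{FZ1}) have a particularly concrete model in type $A$, where clusters are triangulations of a polygon and cluster variables are Pl\"ucker coordinates on a Grassmannian of planes (\cite{FZ2}). Holm and J\o rgensen (\cite{HJ}) found a triangulated category whose cluster tilting theory is governed by triangulations of the $\infty$-gon, the polygon with vertex set $\ZZ$. Grabowski and Gratz (\cite{GG}) then constructed the corresponding cluster algebras. Their main results are a classification of the exchange quivers that occur (\cite[Theorem~3.11]{GG}) and a realization of the resulting cluster algebras as explicit subalgebras of $\CC[\Gr(2,\pm\infty)]$ (\cite[Theorem~3.16]{GG}). We reprove these as Theorems~\ref{t:quivers} and~\ref{t:algebras}.

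The original argument begins with the fact that a triangulation is locally finite, has a fountain or has a split fountain. This is quoted from \cite[Lemma~3.3]{HJ12}, where the method is credited to Bleak. It continues with the existence of minimal arcs passing over a given arc, a criterion for two vertices of the quiver to be connected, a count of components, and finally the classification. Most of these steps distinguish between the types of triangulation.

We begin instead with the integers over which no arc passes, which we call cut points. Two cut points are necessarily joined by an arc or a side, so there cannot be three. Moreover, the arcs passing over a given side, together with that side, exhaust the interval between the neighbouring cut points. These observations, made in Lemma~\ref{l:cut}, are all that we need to know about infinite triangulations. They replace the preparatory results listed above, and the three types appear simply as the cases of zero, one or two cut points. One argument then describes every infinite component of every exchange quiver.

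Several ingredients are borrowed. The description of a quiver by a chain of nested arcs with finite polygons in the gaps is that of \cite{GG}, where it is also observed that no arc passes over a fountain. J\o rgensen and Palu (\cite{JP}) had earlier studied which arcs can be reached by mutation. Reduction to the finite polygon beneath an arc is likewise used by Ndoun\'e (\cite{Nd}), who sorts triangulations by their connected components and frozen arcs, and the mutable arcs are also determined by Baur and Gratz (\cite{BG}). More general frameworks, which we do not need, are due to Gratz (\cite{Gratz}) and to \c{C}anak\c{c}\i{} and Felikson (\cite{CF}). Lemmas~\ref{l:polygon} and~\ref{l:basis} are classical, and we include their proofs so that nothing is assumed beyond the definitions and elementary plane geometry. The second supplies the algebraic independence of the initial cluster, which is left implicit in \cite{GG}. We do not revisit the results of \cite{GG} on Gabriel quivers, on the number of mutation classes or on quantization.

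\section{Preliminaries}

\subsection{Cluster algebras}

An \emph{ice quiver} will mean a countable quiver without loops or $2$-cycles in which each vertex meets finitely many arrows and some vertices are declared \emph{frozen}. The other vertices are \emph{mutable} and span the \emph{principal part}. We take quiver mutation as known; as usual, it disregards arrows between frozen vertices.

\begin{defn}
A \emph{seed} is an ice quiver together with an algebraically independent family $(x_v)$ in a field extension of $\CC$, indexed by its vertices. Mutation at a mutable vertex $v$ mutates the quiver and replaces $x_v$ by the element $x_v'$ defined by
\[ x_vx_v'=\prod_{u\to v}x_u+\prod_{v\to w}x_w. \]
The \emph{cluster variables} are the variables of the seeds obtained by finitely many mutations, those at frozen vertices being called \emph{coefficients}. The \emph{cluster algebra} is the $\CC$-algebra they generate.
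\end{defn}

A finite ice quiver has \emph{finite $A$-mutation type} if its principal part is mutation-equivalent to an orientation of $A_n$ for some $n\geq 0$. A \emph{ray} is a full subquiver of type $A_{+\infty}$, that is, one whose underlying graph is a one-sided infinite path.

\subsection{Triangulations and their quivers}

A \emph{chord} is a pair of integers $(i,j)$ with $i<j$. It is a \emph{side} if $j=i+1$ and an \emph{arc} otherwise. The chords $(a,c)$ and $(b,d)$ \emph{cross} if $a<b<c<d$ or $b<a<d<c$. Throughout, \emph{we identify a chord with the open interval $(i,j)\subset\RR$}. Thus two chords do not cross precisely when they are nested or disjoint.

A \emph{triangulation} $\T$ of the $\infty$-gon is a maximal set of pairwise non-crossing arcs. Its \emph{edges} are its arcs together with all the sides. By maximality,
\begin{equation}\label{e:max}
\text{a chord that crosses no edge is an edge.}
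\end{equation}
An integer $c$ is a \emph{right-fountain} if there are infinitely many edges $(c,n)$, a \emph{left-fountain} if there are infinitely many edges $(n,c)$, and a \emph{fountain} if it is both. We call $\T$ \emph{locally finite} if it has no left- or right-fountain. It has a \emph{split fountain} if it has a left-fountain $l$ and a right-fountain $r\neq l$.

\begin{defn}[{\cite[Definition~3.3 and Remark~3.8]{GG}}]\label{d:quiver}
The \emph{exchange quiver} $Q_\T$ has the edges of $\T$ as its vertices. Each \emph{triangle}, that is, each triple of edges $(i,j)$, $(j,k)$, $(i,k)$, contributes the oriented $3$-cycle
\begin{equation}\label{e:cycle}
(i,j)\to(i,k)\to(j,k)\to(i,j),
\end{equation}
except that arrows between two sides are omitted. We then freeze the sides and, in the case of a split fountain, the edge joining $l$ to $r$.
\end{defn}

\subsection{Finite polygons}

For an arc $g=(x,y)$ of $\T$, let $P(g)$ be a convex polygon with vertices $x,x+1,\dots,y$. Its diagonals are the arcs properly contained in $g$. A chord that neither crosses $g$ nor is contained in $g$ crosses no chord contained in $g$. Hence the edges contained in $g$ form a maximal non-crossing family in $P(g)$, and so cut it into triangles. For the same reason, replacing them by any other triangulation of $P(g)$ gives another triangulation of the $\infty$-gon.

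Exactly one triangle of $P(g)$ has $g$ on its boundary. We call its other two edges $(x,z)$ and $(z,y)$ the \emph{children} of $g$. Every edge properly contained in $g$ is contained in one of the children, and every triangle of $\T$ consists of an arc and its children. An edge lies in at most two triangles and two edges share at most one, so $Q_\T$ is an ice quiver.

A diagonal of a triangulated polygon lies in two triangles, which form a quadrilateral. The \emph{flip} replaces it by the other diagonal of this quadrilateral. The following facts are well known (see \cite[\S12.2]{FZ2}).

\begin{lm}\label{l:polygon}
Give a triangulated convex $m$-gon, with vertices numbered in order, the quiver defined by \eqref{e:cycle}, with its boundary edges frozen.
\begin{itemize}
\item[(a)] The flip in a quadrilateral $a<b<c<d$ induces quiver mutation, and the exchange relation is $x_{ac}x_{bd}=x_{ab}x_{cd}+x_{ad}x_{bc}$.
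\item[(b)] Every diagonal can be reached by flips, and the principal part of the quiver is mutation-equivalent to an orientation of $A_{m-3}$.
\end{itemize}
\end{lm}

\begin{proof}
(a) The diagonals $ac$ and $bd$ give, respectively, the pairs of $3$-cycles
\begin{gather*}
ab\to ac\to bc\to ab,\qquad ac\to ad\to cd\to ac;\\
ab\to ad\to bd\to ab,\qquad bc\to bd\to cd\to bc.
\end{gather*}
Mutation at $ac$ reverses the four arrows at that vertex, cancels $bc\to ab$ and $ad\to cd$, and creates $ab\to ad$ and $cd\to bc$. So it turns the first pair into the second and changes nothing else. The exchange relation can be read off, and the reverse flip follows because mutation is an involution.

(b) Fix a vertex $v$. If some triangle at $v$ has a diagonal opposite $v$, flipping that diagonal increases the number of diagonals at $v$. Repeating this, we arrive at the triangulation consisting of all diagonals at $v$, whose principal part is an orientation of $A_{m-3}$.
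\end{proof}

The computation in (a) involves only two triangles, so it applies equally to $Q_\T$ when a diagonal of some $P(g)$ is flipped.

\section{Quivers and cluster algebras from triangulations of the $\infty$-gon}

We fix a triangulation $\T$. We first cut the line into pieces, then describe the quiver on each piece, and finally identify the cluster variables.

\subsection{Cut points}

\begin{defn}
A \emph{cut point} is an integer that lies in no edge of $\T$. The \emph{blocks} are the open intervals into which the cut points divide $\RR$.
\end{defn}

In particular, every edge is contained in a block.

\begin{lm}\label{l:cut}\leavevmode
\begin{itemize}
\item[(a)] There are at most two cut points. If there are two, they are joined by an edge.
\item[(b)] The edges containing a given side $s$ form a finite or infinite chain $s=e_0\subsetneq e_1\subsetneq\cdots$, whose union is a block. Hence every chord contained in a block is contained in an edge.
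\item[(c)] An integer $c$ is a right-fountain if and only if $(c,\infty)$ is a block, and a left-fountain if and only if $(-\infty,c)$ is a block.
\end{itemize}
\end{lm}

\begin{proof}
(a) Let $l<r$ be cut points. An edge crossing $(l,r)$ would contain $l$ or $r$, so $(l,r)$ is an edge by \eqref{e:max}. Therefore no cut point lies between two others.

(b) These edges meet one another, so they are nested and can be listed by increasing length. Their union $U$ is an open interval containing no cut point. Let $c$ be a finite endpoint of $U$, and so an endpoint of some $e_n$. An edge containing $c$ would meet $e_n$ without being contained in it. It would therefore contain $e_n$ and belong to the chain, which is impossible as $c\notin U$. So $c$ is a cut point, and $U$ is a block. Since all endpoints are integers, any chord contained in $U$ is contained in some $e_n$.

(c) If $(c,\infty)$ is a block, the chain of the side $(c,c+1)$ consists of infinitely many edges $(c,n)$. Conversely, if there are infinitely many such edges, they cover $(c,\infty)$, and an edge containing $c$ would cross all the sufficiently long ones. So $(c,\infty)$ is a block. The other statement is symmetric.
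\end{proof}

By (a) and (c), exactly one of the following holds.
\begin{center}
\begin{tabular}{lll}
cut points & blocks & type of $\T$\\ \hline
none & $\RR$ & locally finite\\
$k$ & $(-\infty,k)$, $(k,\infty)$ & fountain at $k$\\
$l<r$ & $(-\infty,l)$, $(l,r)$, $(r,\infty)$ & split fountain at $l$ and $r$
\end{tabular}
\end{center}
By (b), an arc of $\T$ is properly contained in another edge unless it is the block $(l,r)$. So the mutable vertices of $Q_\T$ are exactly the edges that are diagonals of some polygon $P(g)$.

\subsection{The shape of the exchange quiver}

For an edge $g$, let $Q(g)$ be the full subquiver of $Q_\T$ on the edges contained in $g$, including $g$ itself.

\begin{lm}\label{l:piece}
The quiver $Q(g)$ is finite, connected and of finite $A$-mutation type.
\end{lm}

\begin{proof}
This is trivial for a side, so let $g$ be an arc. Each arc is joined to its children, so $Q(g)$ is connected by induction on the length of $g$. If $g$ is frozen, apply Lemma~\ref{l:polygon}(b) to $P(g)$. If $g$ is mutable, apply it to $P(g)$ with one extra triangle attached along $g$.
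\end{proof}

We say that a quiver is \emph{glued along} a ray $e_0,e_1,\dots$ if it is obtained as follows. Take the disjoint union of the ray with finite connected quivers $Q_0,Q_1,\dots$ of finite $A$-mutation type. Then, for each $n$, complete the arrow between $e_n$ and $e_{n+1}$ to an oriented $3$-cycle through one vertex of $Q_n$. As in Definition~\ref{d:quiver}, an arrow between two sides is omitted. For example:
\[
\xymatrix@C=1.3em@R=1.6em{
e_0 \ar[rr] && e_1 \ar[dl] \ar[dr] && e_2 \ar[ll] \ar[rr] && e_3 \ar[dl] \ar@{.}[rr] && \\
& Q_0 \ar[ul] && Q_1 \ar[ur] && Q_2 \ar[ul] &&&
}
\]

\begin{theorem}[{\cite[Theorem~3.11]{GG}}]\label{t:quivers}\leavevmode
\begin{itemize}
\item[(1)] If $\T$ is locally finite, then $Q_\T$ is connected and is glued along a ray. No ray in $Q_\T$ is linearly oriented.
\item[(2)] If $\T$ has a fountain, then $Q_\T$ has two connected components, each glued along a linearly oriented ray.
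\item[(3)] If $\T$ has a split fountain, then $Q_\T$ has three connected components. Two are glued along linearly oriented rays, and the third is finite and of finite $A$-mutation type.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Components.} The three edges of a triangle lie in one block. Conversely, two edges in the same block are contained in a common edge $g$ by Lemma~\ref{l:cut}(b), and $Q(g)$ is connected. So the components of $Q_\T$ correspond to the blocks. A bounded block is an edge $g=(l,r)$, and its component is $Q(g)$, to which Lemma~\ref{l:piece} applies.

\emph{Gluing.} Let $B$ be an unbounded block. Choose a side $e_0\subset B$, taking the one at the end of $B$ if $B$ is a half-line, and let $e_0\subsetneq e_1\subsetneq\cdots$ be its chain, which exhausts $B$. The child of $e_{n+1}$ that contains $e_n$ belongs to the chain, so it equals $e_n$. Let $f_n$ be the other child. By induction on $n$, an edge contained in $e_n$ either is one of $e_0,\dots,e_n$ or is contained in exactly one of $f_0,\dots,f_{n-1}$. Hence every triangle in $B$ either is some $\{e_n,e_{n+1},f_n\}$ or lies within some $f_n$. This says that the component of $B$ is glued along the ray $e_0,e_1,\dots$, with $Q_n=Q(f_n)$.

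\emph{Orientation.} In passing from $e_n$ to $e_{n+1}$, exactly one endpoint moves. By \eqref{e:cycle}, the arrow is $e_n\to e_{n+1}$ if the right endpoint moves and $e_n\leftarrow e_{n+1}$ if the left one does. If $B$ is a half-line, one endpoint never moves, so the ray is linearly oriented. This proves (2) and (3).

If $B=\RR$, both endpoints move infinitely often, so $e_{n-1}\to e_n\leftarrow e_{n+1}$ for infinitely many $n$. Now take any ray in $Q_\T$. Its first vertex lies in $Q(e_n)$ for all large $n$, and a path can leave the finite quiver $Q(e_n)$ only through $e_n$. So the ray passes through $e_n$ for all large $n$. Being full, it contains some $e_{n-1}\to e_n\leftarrow e_{n+1}$, and it is not linearly oriented. This proves (1).
\end{proof}

\begin{rmk}
The word ``subquiver'' in \cite[Theorem~3.11]{GG} has to be read as ``full subquiver'', as we have done. Indeed, for the locally finite triangulation $\{(-n,n),(-n,n+1)\mid n\geq1\}$, the arrows
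\[ (-n,n)\to(-n,n+1)\to(-n-1,-n)\to(-n-1,n+1) \]
form an infinite linearly oriented path that is not full.

In (3), the finite component is a single frozen vertex if $r=l+1$. Otherwise its principal part has mutation type $A_{r-l-2}$. When $r=l+2$, its connectedness relies on the arc $(l,r)$ keeping its arrows on being frozen, as in Definition~\ref{d:quiver}.
\end{rmk}

\subsection{Cluster algebras in the doubly-infinite Grassmannian}

As in \cite{GG}, the ring $R=\CC[\Gr(2,\pm\infty)]$ is the commutative $\CC$-algebra with a generator $\Delta^{ij}$ for each chord $(i,j)$, subject to the Pl\"ucker relations
\begin{equation}\label{e:plucker}
\Delta^{ac}\Delta^{bd}=\Delta^{ab}\Delta^{cd}+\Delta^{ad}\Delta^{bc}\qquad(a<b<c<d).
\end{equation}
A monomial in the generators is \emph{non-crossing} if no two of its chords cross. The next lemma goes back to Kempe (\cite{Kempe}); see also \cite{KR}, and \cite{PPS} for a generalization. The proof is the standard one by straightening and leading terms.

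\begin{lm}\label{l:basis}
The ring $R$ is a domain, and the non-crossing monomials form a basis of it.
\end{lm}

\begin{proof}
Give $\prod\Delta^{ij}$ the weight $\prod(j-i)$, a positive integer. The numbers $j-i$ themselves satisfy \eqref{e:plucker}. So applying \eqref{e:plucker} to a crossing pair writes a monomial as a sum of two monomials of smaller weight, and the non-crossing monomials span $R$.

The $2\times2$ minors also satisfy \eqref{e:plucker}, so $\Delta^{ij}\mapsto u_iv_j-u_jv_i$ defines a homomorphism $\varphi\colon R\to\CC[u_i,v_i\mid i\in\ZZ]$. Put $\deg u_i=0$ and $\deg v_j=j$. The part of highest degree of $\varphi(\prod\Delta^{ij})$ is the single term $\prod u_iv_j$, which records the multisets of left and right endpoints.

These multisets determine a non-crossing monomial. Indeed, let $i$ be the greatest left endpoint and $j$ the least right endpoint exceeding $i$. They belong to chords $(i,j')$ and $(i',j)$ with $i'\leq i<j\leq j'$. As these do not cross, one of them is $(i,j)$, and we may remove it and use induction.

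Thus the images of the non-crossing monomials have distinct leading terms and are linearly independent. So these monomials form a basis and $\varphi$ is injective.
\end{proof}

\begin{theorem}[{\cite[Theorem~3.16]{GG}}]\label{t:algebras}
The quiver $Q_\T$, with $\Delta^{ij}$ placed at each edge $(i,j)$, is a seed in the field of fractions of $R$. Its cluster variables are exactly the $\Delta^{ij}$ for which $(i,j)$ is contained in a block. Hence its cluster algebra is
\begin{itemize}
\item all of $\CC[\Gr(2,\pm\infty)]$, if $\T$ is locally finite;
\item the subalgebra generated by the $\Delta^{ij}$ with $j\leq k$ or $k\leq i$, if $\T$ has a fountain at $k$;
\item the subalgebra generated by the $\Delta^{ij}$ with $j\leq l$, or $l\leq i<j\leq r$, or $r\leq i$, if $\T$ has a split fountain at $l<r$.
\end{itemize}
The coefficients are the $\Delta^{i,i+1}$, together with $\Delta^{lr}$ in the last case.
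\end{theorem}

\begin{proof}
Monomials in the edges of $\T$ are non-crossing, so by Lemma~\ref{l:basis} the given family is algebraically independent and we have a seed.

A mutable arc is a diagonal of some $P(g)$. Flipping it keeps $g$ and changes nothing outside $g$, so the resulting triangulation $\T'$ has the same cut points as $\T$, and hence the same frozen edges. By Lemma~\ref{l:polygon}(a) and \eqref{e:plucker}, mutation at this arc takes the seed of $\T$ to the seed of $\T'$. By induction, every cluster variable is $\Delta^{ij}$ for an edge $(i,j)$ of a triangulation with the same blocks as $\T$. In particular, $(i,j)$ is contained in a block.

Conversely, a chord $(i,j)$ contained in a block is contained in an edge $g$ by Lemma~\ref{l:cut}(b). If it is not already an edge, it is a diagonal of $P(g)$, and by Lemma~\ref{l:polygon}(b) it is reached by finitely many flips. So $\Delta^{ij}$ is a cluster variable.
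\end{proof}

\end{document}
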